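\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Hamilton cycles in randomly perturbed subgraphs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spanning subgraph of the $n$-cube with minimum degree $\alpha n$ becomes Hamiltonian, with high probability, when each edge of the cube is added with probability $C(\alpha)/n$. The order $1/n$ is best possible for every $\alpha<1$; the previous result required a constant edge probability. We also show that when the edge probability is constant, one random subgraph works for all such graphs simultaneously. This answers a question of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus.
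\end{abstract}

\section{Introduction}

Let $Q^n$ be the hypercube on $\{0,1\}^n$, and let $Q^n_p$ be the random spanning subgraph which contains each edge independently with probability $p$. For a constant $0<\alpha\le 1$, let $\cH(n,\alpha)$ be the family of spanning subgraphs of $Q^n$ with minimum degree at least $\alpha n$. We study the graph
\[ H\cup Q^n_p ,\qquad H\in\cH(n,\alpha), \]
and ask for which $p$ it is Hamiltonian with high probability (\whp), that is, with probability tending to $1$ as $n\to\infty$.

For dense subgraphs of the complete graph this question was introduced by Bohman, Frieze and Martin~\cite{BFM}. They proved that a number of random edges linear in the number of vertices is enough, and that it may be needed. In the cube the degrees are only logarithmic in the number of vertices, and $H$ may have exponentially many components. Our graphs are also far from regular, so results on regular expanders such as~\cite{BJ} do not apply.

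Much is known about $Q^n_p$ on its own. It acquires a giant component at $p=1/n$~\cite{AKS}, and Anastos~\cite{An} has shown that cycles of linear length appear at the same point. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev~\cite{ADEKKL} proved that there is a nearly spanning cycle when $pn$ is a large constant. Isolated vertices survive until $p=1/2$, and Bollob\'as~\cite{Bo} showed that this is the threshold for a perfect matching. Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus proved that it is also the threshold for a Hamilton cycle. This follows from their perturbation theorem.

\begin{theorem}[\cite{CEGKO}]\label{old}
Let $\alpha,\e\in(0,1]$ be fixed. If $H\in\cH(n,\alpha)$ then \whp\ $H\cup Q^n_\e$ is Hamiltonian.
\end{theorem}

In fact they find any fixed number of edge-disjoint Hamilton cycles. To our knowledge Theorem~\ref{old}, which uses $\Theta(n2^n)$ random edges, is the best previous result in this model. We show that the correct number is $\Theta(2^n)$, so that the theorem of~\cite{BFM} has an exact analogue in the cube.

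\begin{theorem}\label{main}
For every $0<\alpha<1$ there are constants $C,c>0$ such that the following hold.
\begin{enumerate}
\item If $H\in\cH(n,\alpha)$ and $p\ge C/n$ then \whp\ $H\cup Q^n_p$ is Hamiltonian.\label{mainSuf}
\item There is a graph $H_0\in\cH(n,\alpha)$ such that if $p\le c/n$ then \whp\ $H_0\cup Q^n_p$ has no perfect matching, and hence no Hamilton cycle.\label{mainNec}
\end{enumerate}
\end{theorem}

Note that at $p=C/n$ a constant fraction of the vertices receive no random edge at all.

In Theorem~\ref{old} the graph $H$ is fixed before the random edges are drawn. It is asked in~\cite{CEGKO} whether the conclusion holds for all $H$ simultaneously. Our second result says that it does.

\begin{theorem}\label{univ}
Let $\alpha,\e\in(0,1]$ be fixed. Then \whp\ $Q^n_\e$ has the property that $H\cup Q^n_\e$ is Hamiltonian for every $H\in\cH(n,\alpha)$.
\end{theorem}

Both positive results come from one statement. Write $H-Z$ for the graph obtained from $H$ by deleting all edges which meet the vertex set $Z$. All distances and balls refer to the Hamming metric.

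\begin{theorem}\label{general}
For all $\alpha,\kappa,\e\in(0,1]$ there is a constant $C$ with the following property. Let $H\in\cH(n,\alpha)$, and let $Z$ be a set with at most $1/\kappa$ vertices in each ball of radius $\kappa n$. Let $G$ consist of $Q^n_{C/n}$ and, if $Z\ne\emptyset$, an independent copy of $Q^n_\e$. Then \whp, uniformly in $H$ and $Z$, the graph $(H-Z)\cup G\cup H'$ is Hamiltonian for every $H'\in\cH(n,\alpha)$.
\end{theorem}

Section~2 shows how to move a fractional factor of the cube onto $H\cup Q^n_{C/n}$ with exponentially small error. In Section~3 we use this to cover the vertices by paths whose ends are exponentially rare. In Section~4 we build a subcube $W$ which can join any sparse, balanced set of path ends into one cycle, and in Section~5 we move all the ends to $W$ by rotations. The theorems are deduced in Section~6.

\begin{remark}\label{fresh}
The union of $k$ independent copies of $Q^n_p$ can be coupled to lie inside $Q^n_{kp}$. We may therefore expose a bounded number of independent copies of $Q^n_{C/n}$, at the cost of enlarging $C$ at the end. A copy which has not yet been used is called \emph{fresh}.
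\end{remark}

\section{Preliminaries}

We identify the vertices with $\mathbb F_2^n$, write $e_i$ for the unit vectors, and put $\sigma(v)=(-1)^{v_1+\dots+v_n}$. The number of vertices in a ball of radius $r$ is $\vol(r)$. For a real weighting $w$ of the edges, $d_w(v)$ is the total weight of the edges at $v$. We write $a\ll b$ if the constant $a$ is sufficiently small in terms of $b$, and we always assume that $n$ is large.

We use the inequalities of Chernoff, Hoeffding and McDiarmid (see~\cite{JLR}). We also use the bound $\Pr(X\ge t)\le(e\,\E X/t)^t$ for a sum $X$ of independent indicators, and the following standard facts. The first is due to Harper~\cite{Ha}, the second follows from McDiarmid's inequality, and the others can be found in~\cite{Sch}.

\begin{itemize}
\item[(F1)] A set $S$ spans at most $\frac12|S|\log_2|S|$ edges of $Q^n$. Hence at least $|S|$ edges leave $S$ if $|S|\le 2^{n-1}$, and a subgraph of minimum degree $d$ has at least $2^d$ vertices.
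\item[(F2)] For fixed $c>0$, two sets of at least $c2^n$ vertices are at distance $O(\sqrt n)$.
\item[(F3)] In a bipartite graph, a weighting $w\ge0$ with $d_w\le1$ is a convex combination of matchings.
\item[(F4)] Let a bipartite graph have classes $V_0,V_1$, and let $b\ge0$ be an integer function on its vertices with $b(V_0)=b(V_1)$. There is a subgraph with degrees $b$ if and only if $b(A_0)-b(A_1)\le e(A_0,V_1\setminus A_1)$ for all $A_0\subseteq V_0$ and $A_1\subseteq V_1$.
\item[(F5)] A $4$-edge-connected graph has two edge-disjoint spanning trees.
\end{itemize}

Our main tool corrects the degrees of a weighting. Each vertex spreads its error over linearly many edges, which passes the error to its neighbours, and this is repeated.

\begin{definition}
Let $B\ge1$. A \emph{$B$-kernel} assigns to each vertex $u$ of $Q^n$ a set $\Gamma(u)$ of its neighbours, either empty or of size at least $n/B$. We put $P(u,v)=1/|\Gamma(u)|$ for $v\in\Gamma(u)$ and $P(u,v)=0$ otherwise.
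\end{definition}

The matrix $P$ is entrywise at most $B$ times the transition matrix of the simple random walk. That walk returns at time $2t$ with probability at most $(2t-1)!!\,n^{-t}\le(t/n)^t$, since the steps of a closed walk can be paired by direction. Therefore
\begin{equation}\label{kernel}
\sum_uP^t(u,v)\le B^t,\qquad \sum_uP^t(u,v)^2\le q_t:=(B^2t/n)^t .
\end{equation}
For a function $\xi$ on the vertices put $\xi_t(v)=\sum_u\xi(u)P^t(u,v)$. The \emph{$T$-step correction} of $\xi$ is the weighting
\[ g(uv)=\sum_{t=0}^{T-1}(-1)^t\bigl(\xi_t(u)P(u,v)+\xi_t(v)P(v,u)\bigr). \]
The sum of $g$ at a vertex telescopes, giving
\begin{equation}\label{telescope}
d_g(v)=\xi(v)-(-1)^T\xi_T(v)\qquad\text{whenever }\Gamma(v)\ne\emptyset .
\end{equation}

\begin{lemma}\label{smooth}
Let $B$ be a constant and fix a $B$-kernel. Let the random variables $\xi(v)$ have mean zero, be bounded by a constant, and be mutually independent on every set of vertices with pairwise distances at least $5$. Let $g$ be the $T$-step correction of $\xi$, where $T=\lfloor n/(4B^2)\rfloor$. With probability at least $1-e^{-n^2}$ the following hold.
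\begin{enumerate}
\item $|d_g(v)-\xi(v)|\le2^{-n/(9B^2)}$ whenever $\Gamma(v)\neq\emptyset$.
\item If $uv$ is an edge and $|\xi_1|\le\mu$ within distance $20$ of $u$, then
\[ |g(uv)-\xi(u)P(u,v)-\xi(v)P(v,u)|\le(40B^{20}\mu+o(1))/n. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Partition the vertices greedily into at most $n^4$ sets with pairwise distances at least $5$. Applying Hoeffding's inequality to each set and using (\ref{kernel}), we get
\[ \Pr(|\xi_t(v)|>a)\le2n^4\exp\bigl(-\Omega(a^2/(n^8q_t))\bigr). \]
The sequence $q_t$ decreases for $t\le T$, with $q_{20}=O(n^{-20})$ and $q_T\le4^{-T}$. So, with the required probability, all $v$ satisfy $|\xi_T(v)|\le2^{-T/2}$ and $|\xi_t(v)|\le n^{-2}$ for $20\le t\le T$. Now (a) follows from (\ref{telescope}). For (b), note that $|\xi_t(u)|,|\xi_t(v)|\le B^{t-1}\mu$ for $1\le t<20$, by (\ref{kernel}).
\end{proof}

\begin{lemma}\label{sparsify}
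Let $B\ge1$ and $p=C/n$, where $C$ is a constant with $1/C\ll1/B$. Let $w:E(Q^n)\to[0,B/n]$, and let $H$ be a subgraph of $Q^n$ on which $w\ge1/(Bn)$. With probability at least $1-2^{-n}$ there is a weighting $w':E(Q^n)\to[0,1/2]$, supported on the edges of $H\cup Q^n_p$ at which $w>0$, such that
\begin{enumerate}
\item $|d_{w'}(v)-d_w(v)|\le2^{-n/(9B^2)}$ whenever $\deg_H(v)\ge n/B$;
\item $w'\ge1/(2Bn)$ on $H$, and $w'(e)\ge n^{-3}$ for each $e\in Q^n_p$ with $w(e)\ge1/(Bn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\zeta$ with $1/C\ll\zeta\ll1/B$. Let $X_e$ indicate that $e\in Q^n_p$, and put
\[ \lambda(v)=\sum_{e\ni v,\ e\notin H}X_ew(e)/p. \]
This sum has mean at most $B$ and terms at most $B/C$. Hence $|\lambda(v)-\E\lambda(v)|>\zeta$ with probability at most $\pi=e^{-\Omega(C)}$, even if we condition on the presence of one given edge. Call $v$ \emph{overloaded} if $\lambda(v)>\E\lambda(v)+\zeta$. Let $Y_e=n^{-2}X_e$ if $e$ has an overloaded end, and $Y_e=(1+n^{-2})X_e$ otherwise. Then $(1-\zeta)p\le\E Y_e\le(1+n^{-2})p$. Define
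\[ x(e)=w(e)\ \ (e\in H),\qquad x(e)=w(e)Y_e/\E Y_e\ \ (e\notin H),\qquad \xi=d_x-d_w . \]
The function $\xi$ satisfies the hypotheses of Lemma~\ref{smooth}, and $-B\le\xi\le6B\zeta$ always. Moreover $\xi(u)\ge-\zeta$ unless $|\lambda(u)-\E\lambda(u)|>\zeta$ or $Q^n_p$ joins $u$ to an overloaded vertex.

Fix $v$ and count three kinds of objects:
\begin{itemize}
\item[(i)] neighbours $u$ of $v$ with $|\lambda(u)-\E\lambda(u)|>\zeta$;
\item[(ii)] edges of $Q^n_p$ at $v$;
\item[(iii)] overloaded vertices at distance $2$ from $v$ which $Q^n_p$ joins to a neighbour of $v$.
\end{itemize}
Each count is a sum of independent indicators, and the means are at most $\pi n$, $C$ and $C\pi n$. So with probability at least $1-4^{-n}$ all three counts are below $\zeta n$ for every $v$. A vertex in (iii) is adjacent to only two neighbours of $v$. Thus $|\xi|\le6B\zeta$ at all but $4\zeta n$ neighbours of each vertex.

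Let $\Gamma(u)=N_H(u)$ if $\deg_H(u)\ge n/B$, and $\Gamma(u)=\emptyset$ otherwise. We have shown that $|\xi_1|\le10B^2\zeta$ everywhere. Let $g$ be given by Lemma~\ref{smooth} and put $w'=x-g$. Then (a) holds. The weighting $g$ is supported on $H$, where $|g|=O(1/n)$ and, as $\xi\le6B\zeta$,
\[ g\le(12B^2\zeta+400B^{22}\zeta+o(1))/n\le1/(2Bn). \]
Finally, an edge $e$ of $Q^n_p\setminus H$ has $n^{-2}w(e)/(2p)\le x(e)\le3B/C$. The remaining assertions follow.
\end{proof}

\section{Path covers}

A \emph{linear forest} is a union of vertex-disjoint paths, possibly of length zero.

\begin{lemma}\label{cover}
For every $\alpha\in(0,1]$ there are $C,\delta>0$ such that the following holds. Let $H\in\cH(n,\alpha)$ and $1/2\le s\le1$. Let $A$ contain each vertex with probability $s$, independently of the other vertices and of $Q^n_{C/n}$. Using further independent randomness, we can choose a spanning linear forest $F$ of $(H\cup Q^n_{C/n})[A]$ such that, for every vertex $v$,
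\[ \Pr(v\in A\text{ and }\deg_F(v)<2)\le2^{-\delta n}. \]
\end{lemma}

The union of two large matchings may contain many short cycles. To avoid this we take the matchings from digraphs which have no short directed cycles. Each of them is an asymmetric exclusion process on a ring (see Spitzer~\cite{Sp}) with a long counter attached at one site.

\begin{proposition}\label{design}
There are an integer $r\in[n/2,n]$ and two oriented spanning subgraphs $D_1,D_2$ of $Q^n$ such that, for $j=1,2$,
\begin{enumerate}
\item each vertex $v$ has equal in-degree and out-degree $d_j(v)$ in $D_j$, and $d_1(v)+d_2(v)=r/2$;
\item $d_j(v)\ge r/5$ for all but an $e^{-\Omega(n)}$ fraction of the vertices;
\item every directed cycle of $D_j$ has length at least $2^{n/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an integer $h\in[n/4,n/4+4)$ such that $4$ divides $r=n-h+1$, and fix a directed Hamilton cycle of $Q^h$. Write a vertex as $(z,x_1,\dots,x_{r-1})$ with $z\in Q^h$, and let $x_0$ be the parity of $z$. Indices are taken modulo $r$. To \emph{flip} $i\ne0$ is to change $x_i$. To flip $0$ is to advance $z$ one step along the Hamilton cycle, which changes $x_0$.

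Put $y=x$ for $D_1$, and $y=x+(0,0,1,1,\dots,0,0,1,1)$ for $D_2$. In both digraphs, the arcs leaving a vertex are the flips of those $i$ for which
\[ y_{i-1}\ne y_i=y_{i+1}. \]
The arcs entering a vertex then correspond to those $i$ for which $y_{i-1}=y_i\ne y_{i+1}$. These two conditions describe the left and the right ends of the maximal runs of length at least $2$ in the cyclic word $y$. So the two degrees are equal, and their sum is the number of $i$ with $y_{i-1}\ne y_{i+1}$. Each $i$ has this last property in exactly one of the two digraphs, which proves (a). For a uniformly random vertex $y$ is uniform and $\E d_j=r/4$, so McDiarmid's inequality gives (b).

Flipping $i$ requires $y_i=y_{i+1}$ and makes these bits different. Flipping $i+1$ requires them to be different and makes them equal. Hence the flips of $i$ and $i+1$ alternate, and a directed cycle flips all indices equally often. In particular it flips $0$, and so it does this at least $2^h$ times.
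\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Split the arcs of $D_j$ according to the parity of their tails and forget the directions. This gives two graphs for each $j$, both with degrees $d_j$. Apply one uniformly random automorphism of $Q^n$ to all these objects. Give each $v\in A$ colour $j$ with probability $2d_j(v)/r$, independently.

It suffices to find, in each of the four graphs, a random matching of edges of $H\cup Q^n_{C/n}$ between vertices of the corresponding colour $j$, such that any given vertex has colour $j$ and is unmatched with probability $e^{-\Omega(n)}$. Indeed, the union of these matchings consists of disjoint directed paths and cycles of $D_1$ and $D_2$. Deleting a uniformly random edge from each cycle then gives $F$, by Proposition~\ref{design}(c).

Fix one of the four graphs $\Lambda$ and write $d=d_j$. Call $v$ \emph{present} if it has colour $j$. Let $\chi_v$ be the indicator of this event and $\tau(v)=2sd(v)/r$ its probability. Call $v$ \emph{typical} if $d(v)\ge r/5$; then $d(v)\ge n/10$ and $\tau(v)\ge1/5$. Let $\Lambda'$ be the subgraph of $\Lambda$ induced by the typical vertices, and define a weighting supported on $\Lambda'$ by
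\[ w_0(uv)=\frac{2s}{r}\cdot\frac{\chi_u\chi_v}{\tau(u)\tau(v)} . \]
Its non-zero values lie in $[1/n,50/n]$.

Split the vertices independently and uniformly into classes $V^1,V^2$. For $c=1,2$ and typical $v$ put
\[ \xi^c(v)=\frac{\chi_v}{d(v)}\sum_{u\in N_{\Lambda'}(v)\cap V^c}\Bigl(\frac{\chi_u}{\tau(u)}-1\Bigr), \]
and put $\xi^c(v)=0$ for other $v$. If $v$ is present, and $v$ and its neighbours are typical, then
\[ d_{w_0}(v)=1+\xi^1(v)+\xi^2(v). \]
We correct each error through the vertices of the other class. Let $B=200/\alpha$. Let $\Gamma^c(u)$ be the set of present $\Lambda'$-neighbours of $u$ in $V^{3-c}$ if there are at least $n/B$ of them, and let it be empty otherwise. Condition on the automorphism, the two classes, and the variables $\chi_u$ with $u\in V^{3-c}$. Then $\Gamma^c$ is a fixed $B$-kernel and $\xi^c$ satisfies the hypotheses of Lemma~\ref{smooth}. The resulting correction $g^c$ is supported on the edges of $\Lambda'$ with both ends present. We may assume that the conclusions of Lemma~\ref{smooth} hold for both $c$.

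Fix $\zeta\ll1/B$. Call a vertex $u$ \emph{nice} if
\begin{itemize}
\item[(i)] $u$ and its neighbours are typical, and $\Gamma^1(u)$, $\Gamma^2(u)$ are non-empty;
\item[(ii)] $u$ has at least $n/B$ present neighbours in $H\cap\Lambda$;
\item[(iii)] $|\xi^1(u)|,|\xi^2(u)|\le\zeta$.
\end{itemize}
Given the preimage of $u$ under the automorphism, the $\Lambda$-edges at $u$ form a uniformly random set of $d(u)$ edges at $u$. If $u$ is typical then, with probability $1-e^{-\Omega(n)}$, at least $\alpha n/12$ of them lie in $H$. Together with Proposition~\ref{design}(b) and Hoeffding's inequality, this shows that each vertex is nice with probability $1-e^{-\Omega(n)}$.

Let $w$ equal $w_0-g^1-g^2$ where this value lies in $[1/(2n),51/n]$, and let $w=0$ elsewhere. Apply Lemma~\ref{sparsify} to $w$ and the graph $H_w$ of edges of $H$ with $w>0$, obtaining $w'$. Put $\nu=3\cdot2^{-n/(9B^2)}$. Set $w'$ to zero on all edges at vertices with $d_{w'}>1+\nu$, and divide it by $1+\nu$. By (F3) there is a random matching with the resulting weights as its edge probabilities.

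Fix $v$. With probability $1-e^{-\Omega(n)}$ all vertices within distance $25$ of $v$ are nice. In that case Lemma~\ref{smooth}(b), with $\mu=B\zeta$, gives $|g^c|\le1/(4n)$ on all edges at $v$ and at its neighbours. So $w=w_0-g^1-g^2$ on those edges. Every present $u$ within distance $1$ of $v$ therefore has $\deg_{H_w}(u)\ge n/B$ and $|d_{w'}(u)-1|\le\nu$. Hence, if $v$ is present, it is unmatched with probability at most $2\nu$.
\end{proof}

\section{The absorber}

From now on $H,Z,\alpha,\kappa,\e$ are as in Theorem~\ref{general}, and $G$ is the union of all the random graphs that we expose. Let $\delta$ be given by Lemma~\ref{cover} for $\alpha/2$. Choose
\[ 1/C\ll\gamma\ll\rho\ll\eta\ll\theta\ll\beta\ll\alpha,\delta,\kappa, \]
and put $p=C/n$, $m=\lfloor\gamma n\rfloor$ and $R=\lfloor\rho n\rfloor$. Partition the coordinates into
\[ L=\{1,\dots,3m+1\},\qquad\text{a set $J$ of size }\lfloor\beta n\rfloor,\qquad\text{and the rest, }I. \]
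A \emph{slice} is a subcube obtained by fixing the coordinates in $L$. A \emph{fibre} is a subcube of the facet $\{v_1=0\}$ whose set of free coordinates is $L\setminus\{1\}$. The fibres are indexed by the vertices of a cube with coordinates $I\cup J$, and we call two fibres adjacent if their indices are. Let
\[ W=\{v: v_i=0\text{ for all }i\in L\setminus\{2\}\}. \]
This subcube is the union of two slices, and it meets each fibre in two adjacent vertices. In most fibres we shall join these two vertices by a long path. We first need a giant component estimate, proved by the two-round method of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.

\begin{proposition}\label{giant}
Let $U$ contain each vertex of $Q^m$ independently with probability $\eta$. With probability at least $1-e^{-m^2}$, some component of $Q^m_p[U]$ contains all but $\eta^32^m$ vertices of $U$.
\end{proposition}

\begin{proof}
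Write $U=U_1\cup U_2$, where $U_1,U_2$ are independent random sets, $U_2$ has density $\eta^4$, and $U_1$ has density at least $\eta/2$. Expose the edges in two rounds of probability $p/2$. Put $\zeta=\eta^4/3$ and $M=2^{\lfloor m/6\rfloor}$.

In the first round, grow a tree of depth $\lfloor m/6\rfloor$ from a vertex of $U_1$. All directions are permitted at the root. A node looks for three permitted directions in which a random edge leads into $U_1$. If it finds them, it gets three children, and these three directions are forbidden to all its descendants. Distinct children then explore disjoint, unexposed subcubes, and each node succeeds with probability at least $1-\zeta$. The probability $f_d$ that there is no binary subtree of depth $d$ at the root obeys the recursive bound $f_{d+1}\le\zeta+3f_d^2$, so $f_d\le2\zeta$.

Call a first-round component of $U_1$ \emph{large} if it has at least $M$ vertices. The number of vertices of $U_1$ outside large components has mean at most $2\zeta2^m$, and one vertex or edge changes it by at most $mM+1$. By McDiarmid's inequality it is at most $\eta^42^m$ with probability $1-\exp(-2^{m/2})$.

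Let $X,X'$ be disjoint unions of large components, each of size at least $\eta^42^m$. Using (F2), greedily choose paths of $Q^m$ of length at most $m^{2/3}$ from $X$ to $X'$, each starting at distance more than $m^{2/3}$ from all previous paths. Each path rules out $2^{o(m)}$ starting points, so we get $2^{m-o(m)}$ disjoint paths. Each of them has its interior in $U_2$ and its edges in the second round with probability $2^{-o(m)}$. There are at most $3^{2^m/M}$ pairs $X,X'$, so with probability $1-\exp(-2^{m-o(m)})$ all pairs become joined. One component then contains all but $3\eta^42^m$ of the vertices of large components. As $|U_2|\le2\eta^42^m$ with probability $1-\exp(-\Omega(2^m))$, and $6\eta^4\le\eta^3$, we are done.
\end{proof}

A \emph{wire} is a path of $G$ inside a fibre which joins the two vertices of $W$ in that fibre. We shall choose at most one wire in each fibre. If we choose one, the fibre and its two vertices in $W$ are called \emph{wired}. A \emph{switch} is a $4$-cycle of $G$ with two opposite edges on two different chosen wires.

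\begin{lemma}\label{wires}
Wires can be chosen independently, and with the same distribution, in all fibres, so that a fibre is wired with probability at least $1-\eta$ and each vertex outside $W$ lies on a wire with probability at most $\eta$. Moreover, \whp,
\begin{enumerate}
\item each vertex of $W$ has at most $\theta n$ unwired neighbours in $W$, and each other vertex has at most $\theta n$ neighbours in its own slice which lie on wires;
\item the wired fibres form a connected set;
\item the wires of any two adjacent wired fibres are joined by $2n$ vertex-disjoint switches.
\end{enumerate}
\end{lemma}

\begin{proof}
View a fibre as $Q^{2m}\times Q^m$, with coordinate $2$ in the first factor. A Hamilton path of $Q^{2m}$ from $0$ to $e_2$ divides the fibre into copies $\Psi_1,\dots,\Psi_{4^m}$ of $Q^m$. Consecutive copies are joined by perfect matchings, and the two vertices $a,a'$ of $W$ lie in the first and last copies.

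Take a fresh random graph and a random set $U$ of density $\eta$. By Proposition~\ref{giant}, with probability $1-o(1)$ every $U\cap\Psi_j$ has at least $\eta2^m/2$ vertices and has a component $K_j$ missing at most $\eta^32^m$ of them. Such a component is unique. With probability $1-o(1)$, for every $j$ at least $(\eta^2/2-2\eta^3)2^m$ edges of the cube join $K_j$ to $K_{j+1}$, and one of these is in the random graph. Let $c_j$ be chosen uniformly among those in the random graph. If there is none, or if $K_j$ or $K_{j+1}$ does not exist, the fibre is unwired; we then let $c_j$ be a uniformly random edge between $\Psi_j$ and $\Psi_{j+1}$.

By translation invariance, a given vertex of $\Psi_1$ lies in $U\setminus K_1$ with probability at most $\eta^3+o(1)$. By the inequalities of Markov and Chernoff, $a$ therefore has at least $\eta m/3$ neighbours in $K_1$ with probability at least $1-3\eta^2-o(1)$. A second fresh graph then joins $a$ to $K_1$ with probability at least $1-\eta^2$. The same holds for $a'$. So with probability at least $1-\eta$ there is a path from $a$ to $a'$ which contains all the edges $c_j$ and has its interior in $U$. We take such a path as the wire, and leave the fibre unwired if any step fails. This proves the first assertion, and (a) follows from independence since $\eta\ll\theta$.

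By (a), for any two adjacent fibres $u,u'$ there is a direction $k$ such that $u+e_k$ and $u'+e_k$ are wired. Likewise, any two wired neighbours $u+e_i$ and $u+e_j$ of a fibre $u$ are connected through wired fibres $u+e_i+e_k$, $u+e_k$, $u+e_j+e_k$ for some $k$. These two facts give (b).

The edges $c_j$ with $j$ odd are independent, and by translation invariance each is uniform over its $2^m$ possible positions. So the number of odd $j$ for which two given fibres choose the same position is binomial with mean $2^{m-1}$. Thus \whp\ any two adjacent wires have $2^{m-2}$ disjoint pairs of parallel edges. A third fresh graph completes each pair to a switch with probability $p^2$, and (c) follows from the Chernoff bound.
\end{proof}

For $v\in W$ let $b(v)=1$ if $v$ is wired and $b(v)=2$ otherwise. Call an edge inside $W$ \emph{allowed} if at least one of its ends is wired. The next lemma says that the degrees in $W$ can be completed after any sparse, balanced set of edges has been attached.

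\begin{lemma}\label{absorb}
For every constant $K$, \whp\ the following holds. Let $b'$ be any integer function on $W$ with $0\le b'\le b$ and $\sum_{v\in W}\sigma(v)b'(v)=0$. Suppose that $D=\{v:b'(v)\ne b(v)\}$ has at most $K$ vertices in each ball of radius $100$. Then the allowed edges of $H\cup G$ contain a graph with degrees $b'$.
\end{lemma}

\begin{proof}
We work in the cube $W$, of dimension $n_0=n-3m$. Let $H_W$ consist of the allowed edges of $H$. By Lemma~\ref{wires}(a) it has minimum degree at least $\alpha n/2$. Let $G_W$ consist of $H_W$ and the allowed edges of a fresh random graph, thinned to edge probability $C/(2n_0)$.

\medskip\noindent\emph{A weighting with degrees close to $b$.}
Let $\pi\le\eta$ be the probability that a fibre is unwired. Apply Lemma~\ref{smooth} to $\xi=1+\pi-b$, with $\Gamma(u)$ the set of all neighbours of $u$ in $W$. Here $B=1$ and $|\xi_1|\le3\theta$. The weighting $(1+\pi)/n_0-g$ has degrees $b\pm e^{-\Omega(n)}$ and values in $[0.9/n_0,3.1/n_0]$.

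If an edge $uv$ is not allowed, it has at least $n_0/2$ \emph{detours} $u,u+e_i,v+e_i,v$ whose inner vertices are wired. Divide its weight equally among these, adding each share to the two outer edges and subtracting it from the middle edge. This preserves the degrees. An allowed edge lies on at most $\theta n$ detours, so its new weight is in $[1/(2n_0),4/n_0]$. Lemma~\ref{sparsify}, with $B=4/\alpha$, now gives \whp\ a weighting $w$ of $G_W$ with
\begin{equation}\label{wprop}
d_w=b\pm e^{-\Omega(n)},\qquad n^{-3}\le w\le1/2,\qquad w=\Omega(1/n)\text{ on }H_W .
\end{equation}

\medskip\noindent\emph{Expansion.}
Let $\partial X$ be the set of edges of $G_W$ leaving $X$. We claim that \whp
\begin{equation}\label{cut}
|\partial X|\ge n^{-10}|X|\qquad\text{for all }X\subseteq W\text{ with }|X|\le|W|/2 .
\end{equation}
As in the connectivity argument of Bohman, Frieze, Krivelevich and Martin~\cite{BFKM}, we partition the fixed graph into large connected pieces and use the random edges between pieces. By (F1) the components of $H_W$ have more than $n^3$ vertices. In a rooted spanning tree of each component, repeatedly cut off a minimal branch with at least $n^3$ vertices, and attach what is finally left to an adjacent piece. This partitions $W$ into connected pieces with between $n^3$ and $n^5$ vertices.

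By (F1), at least $|X|$ edges of the cube $W$ leave $X$. Every detour of such an edge contains an allowed edge leaving $X$, so at least $|X|/2$ allowed edges leave $X$. At most $2^{s/n^2}$ unions of pieces have size $s$, and each of them has $|\partial X|<s/(4n)$ with probability at most $e^{-s/(16n)}$. Summing over $s\ge n^3$, we see that \whp\ $|\partial X|\ge|X|/(4n)$ for all unions of pieces of size at most $|W|/2$.

If a set $X$ of size $s$ violates (\ref{cut}), it splits fewer than $sn^{-10}$ pieces. The union $X'$ of the pieces inside $X$ then has $|X\setminus X'|\le sn^{-5}$ and $|\partial X'|\le sn^{-10}+sn^{-4}$, a contradiction. This proves (\ref{cut}). The rest of the proof is deterministic.

\medskip\noindent\emph{A weighting with degrees close to $b'$.}
Let $D_0=\{v:b'(v)=0\}$, and let $G'$ be $G_W$ with the vertices of $D_0$ removed. For each $v\in D$, multiply the weights of the edges at $v$ by $b'(v)/b(v)\in\{0,1/2\}$, and call the result $w'$. Now let $\xi=\min(d_{w'}-b',0)$ at the vertices within distance $1$ of $D$, and $\xi=0$ elsewhere. Then $d_{w'}=b'+\xi\pm e^{-\Omega(n)}$, the function $\xi$ vanishes on $D_0$, and $|\xi|$ has sum $O(1)$ on every ball of radius $50$.

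Use the kernel $\Gamma(u)=N_{H_W}(u)\setminus D$. By (\ref{kernel}), $|\xi_t|=O(n^{-t/2})$ for $1\le t\le50$. Let $g$ be the $50$-step correction of $\xi$ and put $x=w'-g$. The correction is supported on $H_W\cap G'$. Since $\xi\le0$, its term $t=0$ only raises the weights, by $O(1/n)$. The other terms are $O(n^{-3/2})$. So by (\ref{telescope}) and (\ref{wprop}), $x$ is a weighting of $G'$ with
\begin{equation}\label{xprop}
d_x=b'+O(n^{-25}),\qquad n^{-3}/4\le x\le2/3 .
\end{equation}

\medskip\noindent\emph{Rounding.}
Let $X\subseteq W\setminus D_0$ with $|X|\le|W|/2$, and let $\partial'X$ be the set of edges of $G'$ leaving $X$. Suppose that $v\in D_0$ has a neighbour $u\in X$. By (\ref{kernel}), the distribution $P^{40}(u,\cdot)$ has support of size $\Omega(n^{20})$. Hence the ball of radius $41$ around $v$ contains either an edge of $\partial'X$ or $\Omega(n^{20})$ vertices of $X$. There are therefore at most $K|\partial'X|+O(n^{-20}|X|)$ such $v$. Each of them meets at most $n$ edges, so (\ref{cut}) gives $|\partial'X|\ge n^{-12}|X|$.

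We check (F4) for $G'$, whose parity classes we call $V_0,V_1$. Let $X=A_0\cup A_1$, and let $s$ be the smaller of $|X|$ and $|V(G')\setminus X|$. The function $\sigma\cdot(b'-d_x)$ has total sum zero, so its sum over $X$ is $O(sn^{-25})$. Hence
\[ b'(A_0)-b'(A_1)=x(A_0,V_1\setminus A_1)-x(V_0\setminus A_0,A_1)+O(sn^{-25}), \]
where $x(\cdot,\cdot)$ is the total weight between two sets. By (\ref{xprop}),
\[ e(A_0,V_1\setminus A_1)-b'(A_0)+b'(A_1)\ge\tfrac14n^{-3}|\partial'X|-O(sn^{-25})\ge0 . \qedhere \]
\end{proof}

\section{Rotations}

Let $V'$ be the set of vertices which lie neither in $W$ nor on a wire. Consider a subcube outside $W$ whose set of free coordinates is $I$. Its vertices belong to $V'$ independently with a common probability $s\ge1-\eta$, and $H$ has minimum degree at least $\alpha|I|/2$ inside it. Apply Lemma~\ref{cover} in all these subcubes, with a fresh graph and independent choices. We obtain a spanning linear forest $F_0$ on $V'$, which uses only directions in $I$, such that
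\begin{equation}\label{rare}
\Pr(v\in V'\text{ and }\deg_{F_0}(v)<2)\le2^{-\delta n/2}\qquad\text{for every }v .
\end{equation}
The parts of $(V',F_0)$ belonging to different values of the $J$-coordinates are mutually independent.

Next we prepare the vertices of $Z\cap V'$, whose edges must come from the unknown graph $H'$. This step is vacuous for Theorem~\ref{main}.

Let $v\in Z\cap V'$ and $k=\lfloor\alpha n/100\rfloor$. Consider the directions $i\notin L$ such that $v+e_i\in V'$ and no vertex of $Z$ within distance $4$ of $v$ differs from $v$ in coordinate $i$. There are at least $n-k$ of them. Link two such directions $i,j$ if $v+e_i+e_j$ lies in $V'$ and $Q^n_\e$ joins it to both $v+e_i$ and $v+e_j$. By Lemma~\ref{wires}(a), two disjoint sets of $k$ directions have at least $k^2/2$ potential links, each present independently with probability $\e^2$. So \whp, for every $v$, all such pairs of sets have more than $3n$ links.

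Split the graph of links repeatedly along cuts of at most three edges, for as long as possible. At most $3n$ links are cut, so one final part $\Delta$ misses fewer than $k$ of the directions. This part is $4$-edge-connected, so by (F5) it has edge-disjoint spanning trees $\cT_1,\cT_2$. The \emph{gadget} of $v$ consists of
\[ \text{the \emph{core} }\{v\}\cup\{v+e_i:i\in\Delta\}\quad\text{and the \emph{rim} }\{v+e_i+e_j:ij\in\cT_1\cup\cT_2\}. \]
Its vertices are strictly closer to $v$ than to any other vertex of $Z$, so the gadgets are disjoint.

\begin{proposition}\label{gadget}
For every $H'\in\cH(n,\alpha)$, each gadget is covered by disjoint paths of $G\cup H'$ in which the rim vertices have degree $1$ and the core vertices have degree $2$.
\end{proposition}

\begin{proof}
As $|\Delta|\ge n-2k$, there are distinct $i_1,i_2\in\Delta$ such that $H'$ joins $v$ to $v+e_{i_1}$ and $v+e_{i_2}$. Take these two edges, and root $\cT_1$ at $i_1$ and $\cT_2$ at $i_2$. Whenever $i$ has parent $j$ in one of the trees, join $v+e_i$ to $v+e_i+e_j$. The degrees are as required. There is no cycle, since all but two of the edges end at a vertex of degree $1$.
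\end{proof}

Let $V^\circ$ be $V'$ without the cores, and let $V^*$ be $V^\circ$ without the rims. A vertex of $V^\circ$ has at most three neighbours in any gadget, and only $O(1)$ gadgets are near it. So by Lemma~\ref{wires}(a), each vertex of $V^\circ$ has
\begin{equation}\label{degs}
\begin{gathered}
\text{at least $\alpha n/2$ $H$-neighbours in $V^*$ within its slice, and}\\
\text{at least $\beta n/2$ neighbours in $V^*$ in the directions of $J$.}
\end{gathered}
\end{equation}

For each gadget introduce an auxiliary vertex, its \emph{hub}, joined by auxiliary edges to its rim. A \emph{configuration} is a forest on $V^\circ$, $W$ and the hubs, such that
\begin{itemize}
\item[(i)] it contains all the hub edges, and its other edges are edges of $Q^n$ not lying inside $W$;
\item[(ii)] the degrees are at most $2$ on $V^\circ$ and at most $1$ on $W$.
\end{itemize}
A \emph{hole} is a vertex of $V^\circ$ of degree less than $2$. The \emph{deficiency} is $\sum_{v\in V^\circ}(2-\deg v)$. The initial configuration $F_1$ is obtained from $F_0$ by deleting all edges which meet gadgets and inserting the hub edges. Our aim is the following.

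\begin{lemma}\label{route}
There is a constant $K$ such that \whp\ some configuration has no holes, has all its edges apart from the hub edges in $(H-Z)\cup G$, and has at most $K$ non-isolated vertices of $W$ in each ball of radius $100$.
\end{lemma}

A \emph{column} is a subcube whose set of free coordinates is $J$. A set is \emph{thin} if it has at most $2^{\theta n}$ vertices in each column. Let $G_0$ consist of those edges of $H$ and of a fresh random graph whose directions are not in $L$. The counting argument in part (b) below is a simple form of Sapozhenko's method~\cite{Sa}.

\begin{proposition}\label{thin}
The following hold \whp.
\begin{enumerate}
\item The set of vertices within distance $2R$ of the holes of $F_1$ is thin.
\item Every thin set $S\subseteq V^\circ$ of vertices of one parity has at least $4|S|$ $G_0$-neighbours in $V^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
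Fix a column. Call a value of the $J$-coordinates \emph{bad} if it is taken by a vertex of $V'$ which is within distance $3R$ of the column and has degree less than $2$ in $F_0$. The values are bad independently. By (\ref{rare}) the expected number of bad values is at most $2^{\beta n}\vol(3R)2^{-\delta n/2}\le2^{-\delta n/4}$. So \whp\ no column has $n$ bad values. Also, at most $1/\kappa$ vertices of $Z$ are within distance $3R$ of a column, because $|J|+3R\le\kappa n$.

A hole of $F_1$ either has degree less than $2$ in $F_0$ or is within distance $3$ of $Z$. The set in (a) therefore has at most $(n+1/\kappa)\vol(3R)\le2^{\theta n}$ vertices in each column.

For (b), first fix a thin set $S'\subseteq V^\circ$ of one parity. Let $d(y)$ be the number of neighbours of $y$ in $S'$ within the column of $y$. Call $y$ \emph{heavy} if $d(y)>2\theta n$. If a column contains $t\ge1$ vertices of $S'$, then by (F1) any $t$ or fewer other vertices of the column receive at most $t(\theta n+1)\le 2\theta nt$ edges from them. So the column has fewer than $t$ heavy vertices, and these receive at most $2\theta nt$ edges. By (\ref{degs}), the sum of $d(y)$ over the vertices $y\in V^*$ which are not heavy is at least $\beta n|S'|/4$.

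Since $p\ge1/(2\theta n)$, the fresh graph joins each such $y$ to $S'$ with probability at least $d(y)/(4\theta n)$, independently. The expected number joined is at least $\beta|S'|/(16\theta)$. As $\theta\ll\beta,\alpha$, the Chernoff bound gives
\begin{equation}\label{fixedset}
\Pr\bigl(|N_{G_0}(S')\cap V^*|<8|S'|\bigr)\le2^{-66|S'|/\alpha}.
\end{equation}

We need only consider sets $S$, of size $s$ say, for which $N=N_H(S)\cap V^*$, taken in the directions outside $L$, has fewer than $4s$ vertices. By (\ref{degs}), $s\ge\alpha n/8$. Pick $t=\lceil8s/(\alpha n)\rceil\le16s/(\alpha n)$ vertices of $N$ independently at random. A vertex of $S$ is adjacent to none of them with probability at most $1/e$. So $S$ has a subset $S'$ of size $\lceil s/2\rceil$ which lies in the neighbourhood of some $t$ vertices of $Q^n$. There are at most $2^{nt}2^{nt}\le2^{32s/\alpha}$ such sets. By (\ref{fixedset}), summed over these sets and over $s\ge\alpha n/8$, \whp\ each of them that is a thin subset of $V^\circ$ of one parity has at least $4s$ $G_0$-neighbours in $V^*$.
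\end{proof}

\begin{proof}[Proof of Lemma~\ref{route}]
We condition on all the properties established so far.

We first describe a way down to $W$ which avoids the wires. Let $z(v)$ be the set of $i\in L\setminus\{1,2\}$ with $v_i=1$. The vertices of $W$ have \emph{level} $0$. For $v\notin W$, the level and the \emph{lower neighbours} are as follows.
\[
\begin{array}{lll}
 & \text{level} & \text{lower neighbours}\\ \hline
v_1=0 & |z(v)|+2 & v+e_1\\
v_1=1,\ z(v)\ne\emptyset\quad & |z(v)|+1\quad & v+e_i\ \ (i\in z(v))\\
v_1=1,\ z(v)=\emptyset & 1 & v+e_1
\end{array}
\]
The edge from $v$ to a lower neighbour is a \emph{descent}. It reduces the level by one, and it ends either in $W$ or in the facet $\{v_1=1\}$, which contains no wires. The level is constant on slices and changes by at most $3$ along any edge.

\medskip\noindent\emph{Steps.}
We modify configurations by a version of P\'osa's rotations~\cite{Po}. A \emph{step} starts with an \emph{active} hole $x$ and a neighbour $y$ of $x$, the \emph{pivot}, which lies in $V^*$ or is an isolated vertex of $W$. If $xy$ is already in the forest, nothing changes and $x$ stays active. Otherwise we add $xy$ and proceed as follows.
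\begin{itemize}
\item If this creates a cycle, delete the other edge of that cycle at $y$.
\item If it creates no cycle but $y$ has degree $3$, delete one of the two old edges at $y$, by a fixed rule.
\end{itemize}
No hub edge is deleted, since $y$ is not on a rim. If an edge $yx'$ was deleted and $x'\in V^\circ$, then $x'$ becomes the active hole. Otherwise the sequence of steps is \emph{complete}. A complete sequence lowers the deficiency and creates no new hole.

In one sequence, all active holes have one parity and all pivots have the other. So the edges at a pivot $y$ are unchanged until $y$ is first used. This gives the following.
\begin{quote}
$(*)$ Suppose an incomplete sequence starts from the configuration $F$ and uses the pivot $y$. Then just after the first use of $y$, the active hole is an $F$-neighbour of $y$.
\end{quote}

\medskip\noindent\emph{Rounds.}
We start from $F_1$ and use $\lceil5/\rho\rceil$ rounds, each with its own fresh graph. In a round we repeatedly apply complete \emph{routes}. Whenever a route has been applied, both ends of each of its descents become permanently \emph{marked}. A route is a sequence of at most $n$ steps such that
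\begin{itemize}
\item[(i)] each step uses an edge of $G_0$, or a descent of the round's fresh graph to an unmarked pivot;
\item[(ii)] the descents start from strictly decreasing levels;
\item[(iii)] the descents are at distance more than $200$ from the vertices marked earlier in the same round.
\end{itemize}
By (iii), a ball of radius $100$ contains marks from at most one route of each round. By (ii), it contains $O(1)$ marks from any one route. So each such ball contains $O(1)$ marked vertices. Every edge of the configuration with direction in $L$ has marked ends, and in particular all non-isolated vertices of $W$ are marked. Also, the edges of $H$ that we use lie inside $V^\circ$, which is disjoint from $Z$.

Suppose that a round starts with deficiency $D\ge1$. We shall show that \whp\ it can be continued until the deficiency is less than $2^{-R/4}D$. The deficiency of $F_1$ is at most $2^{n+1}$, so this proves the lemma.

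A \emph{history} is a sequence of complete routes which could be applied in this round if its fresh graph contained every descent. A route is determined by its first hole and its directions, and a history has at most $D$ routes. So there are at most $2^{n^2D}$ histories. It is therefore enough to fix one, resulting in a configuration $F$ of deficiency at least $2^{-R/4}D$, and to prove that
\begin{equation}\label{goal}
\Pr(\text{no complete route starts from }F)\le n\exp\bigl(-2^{R/2}D/8\bigr).
\end{equation}
In what follows we may assume that none of the routes we construct is complete until the final step, since otherwise we are done.

\medskip\noindent\emph{Spreading out.}
Let $S_0$ be a set of at least $2^{-R/4}D/4$ holes of $F$ of one parity. These are also holes of $F_1$. Let $S_t$ be the set of vertices which can be made active, starting in $S_0$, by at most $t$ steps in $G_0$. For $t\le R$ this set is within distance $2R$ of $S_0$, so it is thin. By $(*)$, each $G_0$-neighbour of $S_t$ in $V^*$ has an $F$-neighbour in $S_{t+1}$. Proposition~\ref{thin}(b) gives $2|S_{t+1}|\ge4|S_t|$, and so $|S_R|\ge2^{3R/4}D/4$. Since $\gamma\ll\rho$, some slice contains a set $X_0\subseteq S_R$ with
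\[ |X_0|\ge2^{2R/3}D . \]
Let $\ell\le|L|$ be its level.

\medskip\noindent\emph{Descending.}
We construct sets $X_i$ at level $\ell-i$, for $0\le i<\ell$. Each vertex of $X_i$ can be made active by a route of at most $R+3i$ steps whose descents start above level $\ell-i$, and only descents from those levels will have been exposed. All vertices of $X_i$ will have the same number $h_i\ge1$ of lower neighbours. For $i\ge1$ the set $X_i$ lies in the facet $\{v_1=1\}$, so that $h_i\ge\ell-i-1$. We shall have $|X_{i+1}|\ge c\,h_i|X_i|/n$ for a constant $c=c(\alpha)\in(0,1)$. Since $\ell\le4\gamma n$ and $\gamma\ll\rho$,
\begin{equation}\label{loss}
\prod_{i<\ell}\frac{c\,h_i}{n}\ge n^{-2}\Bigl(\frac{c\,\ell}{en}\Bigr)^{\ell}\ge2^{-R/6}.
\end{equation}
Thus $c\,h_i|X_i|/n\ge2^{R/2}D$ at every stage.

Suppose that $X_i$ has been constructed. Call a vertex \emph{clear} if none of its lower neighbours is marked or in a gadget. We first move to clear vertices. Put $a=\alpha/3$. By (\ref{degs}), every vertex of $V^\circ$ has at least $an$ unmarked $H$-neighbours in $V^*$ within its slice, and their $F$-neighbours lie in the same slice. So, by $(*)$, a vertex $x\in X_i$ yields $\lfloor an/2\rfloor$ vertices which can be made active with at most one more step. Two vertices of the cube have at most two common neighbours. These $\lfloor an/2\rfloor$ vertices therefore have at least $a^2n^2/5$ unmarked $H$-neighbours in $V^*$ within the slice. By $(*)$ again, $x$ yields at least $a^2n^2/10$ vertices of its slice which can be made active with at most two more steps.

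These vertices are within distance $4$ of $x$. Only $O(n)$ marked or gadget vertices are within distance $5$ of $x$, and each of those outside the slice has at most one neighbour in it. So all but $O(n)$ of the vertices obtained from $x$ are clear. Each of them is joined to $x$ by a walk of length $4$ whose second and fourth edges, counted from $x$, are in $F$. It therefore arises from at most $4n^2$ vertices $x$.

Take the union of these clear vertices over all $x\in X_i$, and discard the at most $2n^{202}D$ vertices within distance $201$ of the marks made in this round. We are left with a set $X'$ of at least $a^2|X_i|/100$ clear vertices.

Now expose the descents from $X'$. There are $h_i|X'|$ of them, at most $n$ end at any vertex, and $p\ge1/n$. The number of lower neighbours reached is thus a sum of independent indicators with mean at least $h_i|X'|/(2n)$. Put $c=a^2/800$. Except with probability $\exp(-2^{R/2}D/8)$, at least $2c\,h_i|X_i|/n$ vertices are reached. They are unmarked, and the descents to them satisfy (ii) and (iii).

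If $i=\ell-1$, the vertices reached are isolated vertices of $W$, and a step to one of them completes a route. Otherwise they lie in $V^*$. By $(*)$, each of them has an $F$-neighbour, in the same slice, which can be made active. These neighbours form a set $X_{i+1}$ of size at least $c\,h_i|X_i|/n$, as required. There are at most $n$ stages, so (\ref{goal}) follows.
\end{proof}

\section{Hamilton cycles}

\begin{proof}[Proof of Theorem~\ref{general}]
The conclusions of Lemmas~\ref{wires}, \ref{absorb} and~\ref{route} and of Proposition~\ref{gadget} hold \whp, and none of the constructions depends on $H'$. Let $F$ be the configuration given by Lemma~\ref{route}, and let $H'\in\cH(n,\alpha)$ be arbitrary.

Take the wires, the edges of $F$ other than the hub edges, and the paths of Proposition~\ref{gadget}. Every vertex outside $W$ now has degree $2$. Raise the degree of each $v\in Z\cap W$ to $2$ by adding edges of $H'$ to wired vertices of $W\setminus Z$ which are isolated in $F$. We can use distinct vertices throughout, since each $v$ has at least $\alpha n/2$ candidates and only $O(1)$ other vertices of $Z$ are within distance $2$ of it.

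For $v\in W$ let $b'(v)$ be $2$ minus its present degree. Then $0\le b'\le b$, and $b'$ differs from $b$ at $O(1)$ vertices of each ball of radius $100$. Every subgraph of the cube satisfies $\sum_v\sigma(v)(2-\deg v)=0$, so $\sum_{v\in W}\sigma(v)b'(v)=0$. Lemma~\ref{absorb} therefore completes our graph to a $2$-factor. As $b'=0$ on $Z\cap W$, this $2$-factor lies in $(H-Z)\cup G\cup H'$.

Every cycle of the $2$-factor meets $W$. Otherwise, replacing each gadget path on the cycle by the two hub edges at its ends would give a closed trail in the forest $F$. An unwired vertex of $W$ has at most one edge in $F$, so the $2$-factor joins it to a wired vertex. Hence every cycle contains a wire.

By Lemma~\ref{wires}(c) we can greedily choose a switch for each pair of adjacent wired fibres, using no wire edge twice. Go through these switches in turn. If the two wire edges of a switch lie on different cycles, replace them by its other two edges, which merges the two cycles. The vertices of a wire always remain on one cycle, and at the end any two adjacent wires are on the same cycle. By Lemma~\ref{wires}(b), only one cycle is left.
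\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with~\ref{mainNec}, for which we use a Boolean function going back to Chung, F\"uredi, Graham and Seymour~\cite{CFGS}. Let $k=\lceil2/(1-\alpha)\rceil$. Split the coordinates into $k^2$ blocks of nearly equal size, arranged in $k$ groups of $k$ blocks. Let $X$ be the set of vertices for which every group contains a block of odd weight.

An edge between $X$ and its complement changes the parity of one block. At a vertex of $X$, this must be the only odd block of its group. At a vertex outside $X$, it must belong to the only group with no odd block. In either case at most $k$ blocks qualify. So each vertex meets at most $k\lceil n/k^2\rceil\le(1-\alpha)n$ such edges, and deleting them all leaves a graph $H_0\in\cH(n,\alpha)$.

The values of $\sigma$ on the non-zero vectors of $\mathbb F_2^k$ sum to $-1$, so
\[ \sum_{v\in X}\sigma(v)=(-1)^k2^{n-k^2}. \]
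Every perfect matching of $Q^n$ therefore has at least $2^{n-k^2}$ edges leaving $X$, and none of these is in $H_0$. If $p\le2^{-k^2}/n$ then \whp\ $Q^n_p$ has fewer edges than this.

Part~\ref{mainSuf} is Theorem~\ref{general} with $Z=\emptyset$ and $H'=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Let $G_1,G_2,G_3$ be independent copies of $Q^n_{\e/3}$, coupled to lie in $Q^n_\e$. Let $Z$ be the set of vertices of degree less than $\e n/6$ in $G_1$. A vertex lies in $Z$ with probability at most $e^{-\e n/24}$, and these events are independent within each parity class.

Choose $\kappa\ll\e$, so that $\vol(\kappa n)\le e^{\e n/48}$. A given ball of radius $\kappa n$ contains at least $1/(2\kappa)$ vertices of $Z$ of a given parity with probability at most $e^{-\e n/(96\kappa)}=o(2^{-n})$. So \whp\ $Z$ satisfies the hypothesis of Theorem~\ref{general}.

Let $H$ consist of $G_1$ and all edges of $Q^n$ which meet $Z$. Then $H\in\cH(n,\alpha')$ for $\alpha'=\min(\alpha,\e/6)$, and $H-Z\subseteq G_1$. Apply Theorem~\ref{general} with $\alpha'$, $\kappa$ and $\e/3$, taking its two random graphs from $G_2$ and $G_3$. It shows that \whp\ $G_1\cup G_2\cup G_3\cup H'$ is Hamiltonian for every $H'\in\cH(n,\alpha)$.
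\end{proof}

\begin{remark}
The proof of Theorem~\ref{univ} uses the fact that the vertices of low degree in $Q^n_\e$ are far apart. We do not know whether the simultaneous statement also holds for $p=C(\alpha)/n$.
\end{remark}

\end{document}
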